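\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\title{Pinned critical points of stochastic Clebsch actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
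\maketitle

\begin{abstract}
The stochastic Clebsch principle of Cruzeiro, Holm and Ratiu gives necessary conditions for a semimartingale joining two prescribed configurations to be critical, assuming elliptic noise. We prove that such critical points exist, and that ellipticity is not needed. For a transitive group action and a convex, real analytic Lagrangian with standard growth, any two configurations are joined by a semimartingale critical point which minimizes the action for almost every realization of the noise. The noise directions are arbitrary. For smooth Lagrangians the same holds under a H\"ormander condition over the final configuration, and then all pinned solutions are nondegenerate. The noise keeps its Wiener law, and the filtration is enlarged only by the initial momentum. In this filtration the noise acquires a drift whose energy up to time $t<1$ is $O(\log\frac{2}{1-t})$. We show that this order is optimal, and that the existence theorem fails for general smooth Lagrangians.
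\end{abstract}

\tableofcontents

\section{Background and motivation}

\subsection{It\^o 1978}

Consider a free particle on the line whose velocity is perturbed by white noise, so that $dq=p\,dt+dW$ and $dp=0$. If it is to travel from $q_0$ to $q_1$ in unit time, its momentum must be $p=q_1-q_0-W_1$. The motion therefore anticipates the noise, and the stochastic integrals in its action are not defined in the Brownian filtration. It\^o \cite{It} observed that $W$ is still a semimartingale on $[0,1]$ when $W_1$ is revealed at time zero:
\begin{equation}\label{ito}
W_t=B_t+\int_0^t\frac{W_1-W_s}{1-s}\,ds ,
\end{equation}
where $B$ is a Brownian motion of the larger filtration. In that filtration the path $q$, which is a Brownian bridge, is a legitimate critical point of the action.

\subsection{The endpoint condition in the stochastic Clebsch principle}

Building on Bismut \cite{Bi} and Holm \cite{Ho}, Cruzeiro, Holm and Ratiu \cite{CHR} studied the action
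\begin{equation}\label{action-intro}
S=\int_0^1\ell(u,q)\,dt+\big\langle p,\ \circ\, dq-u_Q(q)\,dt-(\xi_k)_Q(q)\circ dW^k_t\big\rangle ,
\end{equation}
where a Lie group acts on the configuration manifold $Q$, and $u,\xi_1,\dots,\xi_N$ belong to its Lie algebra. Their main result \cite[Theorem 1]{CHR} states that a critical point with $q(0)=q_0$ and $q(1)=q_1$ obeys the equations of stochastic coadjoint motion. It assumes that the $(\xi_k)_Q$ span every tangent space, and imposes a Novikov condition and further growth conditions. It does not assert that there is such a critical point.

The \textit{goal} of this paper is to construct and describe these critical points, for degenerate as well as elliptic noise. Three features of the general problem are absent from \eqref{ito}. The initial momentum depends on the entire noise path. It solves a nonlinear equation which may have many solutions, and the minimizing one jumps as the noise varies. Finally, for degenerate noise its law need not have a density.

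Our \textit{method} is to place the initial momentum on countably many smooth branches. We show that along each branch it can be steered, at a cost polynomial in $1/\tau$, by modifying the noise on $[1-\tau,1]$ only. Hence the initial momentum carries only logarithmically much information about the noise on $[0,1-\tau]$, and this makes the analogue of the drift in \eqref{ito} integrable.

\paragraph{The rigid body example.}
For a rigid body or heavy top with $Q=SO(3)$, ellipticity requires noise about three independent axes. Theorem \ref{main} gives a least action semimartingale motion between any two attitudes for any choice of noise axes, even a single one. Two independent axes make this motion unique.

\subsection{Relation to other approaches}

The equivalence between stationarity and the equations of motion is now known in great generality. See L\'azaro-Cam\'i and Ortega \cite{LCO}, Bou-Rabee and Owhadi \cite{BRO}, Street and Takao \cite{ST}, and especially Saha \cite{Sa1,Sa2}, who allows arbitrary continuous driving semimartingales. Proposition \ref{stationary} below is a version of these results and is not claimed as new. The tension between a fixed endpoint and adaptedness is raised in the introductions of \cite{ST,Sa1}. There it is handled by letting the \emph{variations} vanish at the final time, while the endpoint of the path remains random.

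Anticipating and rough calculus avoid filtrations altogether. Stochastic boundary value problems were solved by anticipating calculus in \cite{OP,NP}, and with the help of optimal control by Dembo and Zeitouni \cite{DZ}. Rough variational principles are developed in \cite{CHLN,HL}; in \cite{HL} a nondegenerate solution of the general Hamiltonian boundary value problem is an assumption. Minimization for each fixed realization of the noise is used for shape matching in \cite{AHS}. Pathwise solvability is the easy part of our problem. Theorem \ref{counter} shows that it does not imply the existence of a semimartingale critical point.

One can also fix the initial momentum and condition on the endpoint, as in \cite{AMSS}. This changes the law of the noise and gives a different process. For hypoelliptic bridges, Li \cite{Li} proved the semimartingale property up to the final time under a two-step bracket condition.

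The closest probabilistic results concern initial enlargement of filtrations. Jacod's criterion \cite{Ja} applies as long as the conditional laws of the new variable remain absolutely continuous, which in general fails at the final time. Imkeller \cite{Im} gave criteria for variables that are regular in the sense of Malliavin, and Baudoin \cite{Ba} treated enlargement on Riemannian manifolds. Our criterion, Theorem \ref{enlarge}, is local in the noise and needs no moment bounds. To our knowledge, the semimartingale existence theorem below is new even for elliptic noise. Other borrowed ideas are credited where they are used.

\paragraph{Outline of the paper.}
Section \ref{sec-vp} formulates the principle and states the main theorem. Section \ref{sec-calc} studies variations of the noise, and Section \ref{sec-enl} proves the enlargement criterion. The main theorem is proved in Section \ref{sec-proof}. Section \ref{sec-sharp} contains the two optimality results.

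\section{Variational principle for pinned stochastic coadjoint motion}\label{sec-vp}

\subsection{Deterministic formulation}

\paragraph{Geometric setup.}
We follow the conventions of \cite{CHR}, sum over repeated indices, and rescale the time interval to $[0,1]$. A connected Lie group $G$, with Lie algebra $\fg$, acts on the right on an $n$-manifold $Q$ without boundary, and by cotangent lift on $T^*Q$. For a right action on any manifold $M$ we write $R_ax=x\cdot a$, and $\eta_M$ denotes the infinitesimal generator of $\eta\in\fg$. Let $\pi:T^*Q\to Q$ be the projection, $\Theta=p_i\,dq^i$ the canonical one-form, and $X_f=\{\cdot,f\}$ the Hamiltonian vector field of $f$. The momentum map satisfies
\[
\langle\J(x),\eta\rangle=\langle x,\eta_Q(\pi x)\rangle,\qquad \J(x\cdot a)=\Ad_a^*\J(x),\qquad \eta_{T^*Q}=X_{\langle \J,\eta\rangle}.
\]

Let $\ell\in C^\infty(\fg\times Q)$. It is \emph{hyperregular} if $u\mapsto\partial_u\ell(u,q)$ is a diffeomorphism $\fg\to\fg^*$ for each $q$. In that case $\partial_u\ell(u,\pi x)=\J(x)$ has a unique solution $u=\mathsf u(x)$, and we put
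\begin{equation}\label{ham}
H(x):=\langle\J(x),\mathsf u(x)\rangle-\ell(\mathsf u(x),\pi x),\qquad\text{so that}\qquad
X_H(x)=\mathsf u(x)_{T^*Q}(x)+\frac{\partial\ell}{\partial q^i}\frac{\partial}{\partial p_i}.
\end{equation}

\paragraph{The noise group.}
Fix $\xi_1,\dots,\xi_N\in\fg$ and $q_0,q_1\in Q$. Let $\fk$ be the Lie algebra generated by the $\xi_k$, and $K$ the corresponding connected subgroup, with its own Lie group topology. The space
\[
\Gamma:=\{g\in C([0,1],K)\mid g(0)=e\}
\]
is a separable analytic Banach manifold. Its charts are $\eta\mapsto\exp(\eta(\cdot))g(\cdot)$, for small continuous $\eta:[0,1]\to\fk$ with $\eta(0)=0$.

\paragraph{Motion along a given noise path.}
Let $\ell$ be hyperregular. For $p\in T^*_{q_0}Q$ and $g\in\Gamma$, define
\begin{equation}\label{ode}
x(t;p,g):=z(t)\cdot g(t),\qquad \dot z=(R_{g(t)}^*X_H)(z),\qquad z(0)=p .
\end{equation}
Let $\cZ(g)$ be the set of $p$ for which the solution exists on $[0,1]$ and $\pi x(1;p,g)=q_1$. A point of $\cZ(g)$ is \emph{nondegenerate} if the derivative of $p\mapsto\pi x(1;p,g)$ is invertible there.

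For $u\in L^1([0,1],\fg)$, set
\begin{equation}\label{control}
q^u(t):=y(t)\cdot g(t),\qquad \dot y=(\Ad_{g(t)}u(t))_Q(y),\quad y(0)=q_0,\qquad
\cA_g(u):=\int_0^1\ell(u,q^u)\,dt .
\end{equation}
A \emph{minimizer for $g$} minimizes $\cA_g$ among all $u\in L^1$ with $q^u(1)=q_1$. If $x$ is given by \eqref{ode}, then $\pi x=q^{u}$ for $u=\mathsf u(x)$, and we write $\mathsf s(p,g):=\cA_g(\mathsf u(x))$.

\subsection{Stochastic Clebsch formulation}

Let $W$ be the coordinate process on the Wiener space $(\Omega,\PP)$ of paths $w:[0,1]\to\R^N$. The equation
\[
d\gamma=\gamma\,\xi_k\circ dW^k_t,\qquad\gamma(0)=e,
\]
does not explode, and defines a random element $\gamma$ of $\Gamma$.

A filtration $(\cG_t)$ satisfying the usual conditions, on $\Omega$ or on an extension of it, is \emph{admissible} if $W$ is a $(\cG_t)$-semimartingale on the closed interval $[0,1]$. In such a filtration, the action \eqref{action-intro} is defined for every continuous adapted $u$ in $\fg$ and every continuous semimartingale $x$ in $T^*Q$. With $q=\pi x$, it reads
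\[
S(u,x)=\int_0^1\ell(u,q)\,dt+\Theta(\circ\, dx)-\langle\J(x),u\,dt+\xi_k\circ dW^k_t\rangle .
\]
A \emph{variation} has the form $u_\varepsilon=u+\varepsilon v$, $x_\varepsilon(t)=\Psi(\varepsilon,Y_t)$. Here $v$ is continuous and adapted, $Y$ is a continuous semimartingale in some manifold, $\Psi$ is smooth, $x_0=x$, and $\pi x_\varepsilon$ is independent of $\varepsilon$ at $t=0,1$. The pair $(u,x)$ is \emph{critical} if, for every variation, the derivative $\delta S$ at $\varepsilon=0$, taken in probability, vanishes a.s. It is \emph{pinned} if $q(0)=q_0$ and $q(1)=q_1$ a.s.

\begin{proposition}{\rm[Stationarity conditions; cf.\ \cite{CHR,LCO,Sa1}]}\label{stationary}
For any $\ell$ and any admissible filtration, $(u,x)$ is critical if and only if $\partial_u\ell(u,q)=\J(x)$ and, for all $f\in C^\infty(T^*Q)$,
\begin{equation}\label{weak}
df(x)=\{f,\J_\beta\}(x)\big(u^\beta dt+\xi_k^\beta\circ dW_t^k\big)+\frac{\partial\ell}{\partial q^i}(u,q)\frac{\partial f}{\partial p_i}(x)\,dt .
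\end{equation}
In particular, $q$ and $m=\J(x)$ then satisfy
\begin{equation}\label{coad}
dq=u_Q(q)\,dt+(\xi_k)_Q(q)\circ dW^k_t,\qquad
dm=\ad_u^*m\,dt+\ad^*_{\xi_k}m\circ dW^k_t+\J(\bd_q\ell)\,dt .
\end{equation}
\end{proposition}

\begin{proof}
We have $\int\Theta(\circ\,dx_\varepsilon)=\int(\Psi_\varepsilon^*\Theta)(\circ\,dY)$. After stopping $Y$ in a compact set we may differentiate under the integral. By Cartan's formula the derivative of $\Psi_\varepsilon^*\Theta$ is a contraction of $\bd\Theta$ plus an exact form. The latter contributes $\langle x,\delta q\rangle|_0^1=0$. Hence
\[
\delta S=\int_0^1\langle\partial_u\ell-\J(x),v\rangle dt+\bd\Theta(\delta x,\circ\,dx)
-\langle T\J(\delta x),u\,dt+\xi_k\circ dW^k_t\rangle+\langle\bd_q\ell,\delta q\rangle dt .
\]
Since $\bd\Theta(\cdot,X_f)=\bd f$, the stated equations imply $\delta S=0$.

Conversely, let $\varphi$ run through a countable $C^1$-dense subset of $C_c^\infty(0,1)$. Taking $v=\varphi\eta$, with $\eta$ in a basis of $\fg$, gives $\partial_u\ell=\J(x)$. Next let $f$ have compact support, and move $x(t)$ along $X_f$ for time $\varepsilon\varphi(t)$. Let $E^f_t$ be the integral over $[0,t]$ of the left side of \eqref{weak} minus the right side. Then $0=\delta S=-\int\varphi\,dE^f=\int\dot\varphi E^f dt$. So $E^f$ is a.s.\ constant, hence zero. General $f$ follow by localization.
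\end{proof}

For hyperregular $\ell$, by \eqref{ham}, the conditions of Proposition \ref{stationary} say that
\begin{equation}\label{sde}
u=\mathsf u(x),\qquad dx=X_H(x)\,dt+(\xi_k)_{T^*Q}(x)\circ dW^k_t .
\end{equation}
By the Stratonovich chain rule, a semimartingale $x$ solves this stochastic equation exactly when $z=x\cdot\gamma^{-1}$ solves the differential equation in \eqref{ode} with $g=\gamma$. The first equation of \eqref{coad} corresponds to \eqref{control} in the same way. This is the familiar removal of the noise by its own flow; see \cite{Bi}.

\subsection{The pinned variational principle}

Let $\cL$ be the smallest linear space of vector fields on $T^*Q$ that contains the $(\xi_k)_{T^*Q}$ and is stable under brackets with these fields and with $X_H$. We consider the following hypotheses.
\begin{enumerate}
\item[(A)] The manifold $Q$, the group action and $\ell$ are real analytic.
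\item[(B)] $T\pi(\cL(x))=T_{q_1}Q$ for every $x\in T^*_{q_1}Q$.
\item[(B$^+$)] $\{\eta_Q(q_1)\mid\eta\in\fk\}=T_{q_1}Q$.
\item[(C)] The action is transitive. The Hessian $\partial_u^2\ell$ is positive definite, $\ell$ is bounded below, and $\ell(u,q)/|u|\to\infty$ as $|u|\to\infty$, uniformly in $q$. For each compact subset of $Q$ there is a constant $C$ with $|\bd_q\ell|\le C(1+|\ell|)$ over that subset.
\end{enumerate}
The ellipticity assumed in \cite{CHR} implies (B$^+$), which implies (B). Hypothesis (A) places no restriction on the $\xi_k$. Hypothesis (C) implies hyperregularity. For a transitive action it holds whenever $\ell=\frac12\langle\mathbb Iu,u\rangle-U(q)$ with $\mathbb I$ positive definite and $U$ bounded above.

\begin{definition}\rm
For a Borel map $X$ from $\Omega$ to a Euclidean space, let $(\cG^X_t)$ be the usual augmentation of $\sigma(X,W_s;\,s\le t)$. We call $X$ \emph{tame} if there are a $(\cG^X_t)$-Brownian motion $B$, a predictable process $\vartheta$ and an a.s.\ finite random variable $C$ such that, a.s., $\int_0^1|\vartheta_s|ds<\infty$ and
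\begin{equation}\label{tame}
W_t=B_t+\int_0^t\vartheta_s\,ds\quad(t\le1),\qquad
\cE(t):=\int_0^t|\vartheta_s|^2ds\le C\log\frac2{1-t}\quad(t<1).
\end{equation}
A \emph{selection} is a Borel map $X:\Omega\to T^*_{q_0}Q$ with $X\in\cZ(\gamma)$ a.s.
\end{definition}

\begin{theorem}{\rm[Pinned stochastic variational principle]}\label{main}
Let $\ell$ be hyperregular, and let $q_0,q_1\in Q$ and $\xi_1,\dots,\xi_N\in\fg$ be arbitrary.
\begin{enumerate}[{\rm(i)}]
\item Every pinned critical point of $S$ has the form $x=x(\cdot\,;X,\gamma)$, $u=\mathsf u(x)$, with $X\in\cZ(\gamma)$ a.s. Conversely, every tame selection $X$ defines in this way a pinned critical point in the filtration $(\cG_t^X)$.
\item Under {\rm(B)}, a.s.\ all points of $\cZ(\gamma)$ are nondegenerate, and every selection is tame.
\item Under {\rm(A)}, every selection that is a.s.\ an isolated point of $\cZ(\gamma)$ is tame.
\item Assume {\rm(C)} and one of {\rm(A)}, {\rm(B)}. Then there is a tame selection whose velocity $u$ is a.s.\ a minimizer for $\gamma$. In particular, $S$ has a pinned critical point.
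\item Under {\rm(B$^+$)}, a.s.\ the function $\mathsf s(\cdot,\gamma)$ is injective on $\cZ(\gamma)$. If {\rm(C)} also holds, the minimizer for $\gamma$ is a.s.\ unique.
\end{enumerate}
\end{theorem}

\begin{remark}\rm
The competitors in (iv) are all integrable velocities, adapted or not. No pair of endpoints is excluded, not even a pair that is conjugate for the deterministic system. Completeness of the Hamiltonian flow is not assumed. We claim no moment bound for the constant in \eqref{tame}.
\hfill$\lozenge$
\end{remark}

\begin{corollary}{\rm[Pinned rigid body and heavy top]}
Let $G=Q=SO(3)$ and $\ell=\frac12\langle\mathbb Iu,u\rangle-U(q)$, with $\mathbb I$ positive definite and $U$ analytic. For all $\xi_k$, $q_0$, $q_1$ there is a minimizing pinned critical point. Its momentum satisfies, on $[0,1]$, the It\^o equation
\[
dm=\Big(\ad^*_{u+\vartheta^k\xi_k}m+\frac12\sum_k\ad^*_{\xi_k}\ad^*_{\xi_k}m-\J(\bd U)\Big)dt+\ad^*_{\xi_k}m\,dB^k_t .
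\]
The minimizer is unique if two of the $\xi_k$ are linearly independent.
\end{corollary}

\begin{proof}
Hypotheses (A) and (C) hold, and two independent vectors generate $\mathfrak{so}(3)$. Apply Theorem \ref{main} and insert \eqref{tame} in \eqref{coad}.
\end{proof}

\section{Calculus of variations in the noise}\label{sec-calc}

\subsection{Shifts and null sets}

\paragraph{Dyadic shifts.}
Let $E_l\subset\Omega$ be the space of paths that are affine on each dyadic interval of length $2^{-l}$, and let $E=\bigcup_lE_l$, with the norm $\|\dot h\|_{L^1}$. A \emph{step of level $l$} is a path $h\in E_l$ with $\dot h=2^l1_Ie_k$, where $I$ is one of these intervals and $e_k$ is a standard basis vector of $\R^N$. Steps have norm one. Throughout, $t_j:=1-2^{-j}$.

For $g\in\Gamma$ and absolutely continuous $h\in\Omega$, put
\[
g^h:=a_hg,\qquad a_h^{-1}\dot a_h=\dot h^k\Ad_g\xi_k,\qquad a_h(0)=e .
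\]
This is continuous in $g$, and smooth in $h$ for the norm $\|\dot h\|_{L^1}$. We write $D_h\phi(g)=\frac d{d\varepsilon}\big|_0\phi(g^{\varepsilon h})$. In the chart at $g$, this is the derivative in the direction $\int_0^\cdot\dot h^k\Ad_g\xi_k\,dt$.

Let $w^{(l)}\in E_l$ be the dyadic interpolation of $w$, and let $\gamma_l(w)$ solve the ordinary differential equation for $\gamma$ driven by $w^{(l)}$. By the Wong--Zakai theorem \cite[Ch.~VI]{IW}, a subsequence of $(\gamma_l)$ converges a.s.\ uniformly to $\gamma$. Let $\Omega_0$ be the Borel set on which this subsequence converges, and define $\gamma(w)$ there as its limit. If $h\in E$, the product rule gives $\gamma_l(w+h)=\gamma_l(w)^h$ for large $l$. Therefore
\begin{equation}\label{shift}
\Omega_0+E=\Omega_0,\qquad\gamma(w+h)=\gamma(w)^h\quad\text{for all }w\in\Omega_0,\ h\in E .
\end{equation}

\paragraph{Regular paths.}
Write $w_{st}=w_t-w_s$ and, for $s,t$ close, $\eta_{st}=\log(\gamma(s)^{-1}\gamma(t))\in\fk$. We call $w\in\Omega_0$ \emph{regular} if, uniformly in $s,t$,
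\begin{equation}\label{holder}
w_{st}=O(|t-s|^{2/5}),\qquad\eta_{st}=w^k_{st}\,\xi_k+O(|t-s|^{4/5}),
\end{equation}
and if there is $c>0$ such that, for all small $\varepsilon$, all $s\in[0,1]$ and all $v\in\R^N$,
\begin{equation}\label{rough}
\sup\{|v\cdot w_{st}|\ :\ t\in[0,1],\ |t-s|\le\varepsilon\}\ge c\,|v|\,\varepsilon^{3/5}.
\end{equation}
Almost every $w$ is regular. Indeed, \eqref{holder} expresses that the solution of a Stratonovich equation is controlled by $W$ \cite[Chs.~8, 9]{FH}. Property \eqref{rough} is the H\"older roughness of Brownian motion, valid for every exponent greater than $1/2$; see \cite{HP} and \cite[Ch.~6]{FH}.

Part (b) of the next lemma rests on the standard fact that the derivative of a Wiener functional vanishes a.e.\ on each level set \cite{BH}.

\begin{lemma}\label{null}
\begin{enumerate}[{\rm(a)}]
\item Let $w$ be regular, and let $\mu:[0,1)\to\fk^*$ be right continuous and of bounded variation. If $\langle\mu,\Ad_\gamma\xi_k\rangle=0$ a.e.\ for each $k$, then $\mu=0$.
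\item Let $\phi$ be a $C^1$ function on an open set $U\subset\Gamma$. Then $\bd\phi(\gamma)=0$ a.s.\ on $\{\gamma\in U,\ \phi(\gamma)=0\}$.
\item If moreover $U$ is connected and $\phi$ is analytic and not identically zero, then $\PP(\gamma\in U,\ \phi(\gamma)=0)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The $\eta\in\fk$ with $\langle\mu,\Ad_\gamma\eta\rangle\equiv0$ form a linear space, which contains the $\xi_k$ by right continuity. Let $\eta$ belong to it, and let $\mu$ be differentiable at $s\in(0,1)$. By \eqref{holder},
\[
0=\langle\mu(t),\Ad_{\gamma(t)}\eta\rangle=w^k_{st}\,\langle\mu(s),\Ad_{\gamma(s)}[\xi_k,\eta]\rangle+O(|t-s|^{4/5}).
\]
By \eqref{rough}, the coefficients of the $w^k_{st}$ vanish. This holds for a.e.\ $s$, hence for all $s$. So the space is stable under each $\ad_{\xi_k}$ and equals $\fk$. Since $\Ad_\gamma\fk=\fk$, we get $\mu=0$.

(b) Fix a step $h$. By \eqref{shift}, the event $\{\gamma\in U,\ \phi(\gamma)=0,\ D_h\phi(\gamma)\ne0\}$ meets each line parallel to $h$ in a discrete set. The conditional laws of $\PP$ on these lines are nondegenerate Gaussians, so the event is null. Thus a.s.\ $\phi(\gamma)=0$ implies $D_h\phi(\gamma)=0$ for all $h\in E$.

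In the chart at $\gamma$, the functional $\bd\phi(\gamma)$ is a $\fk^*$-valued measure $\rho$ on $(0,1]$. With $\mu(t)=\rho((t,1])$, Fubini's theorem gives $D_h\phi(\gamma)=\int_0^1\langle\mu,\Ad_\gamma\xi_k\rangle\dot h^kdt$. By (a), $\mu=0$, and so $\rho=0$.

(c) Cover $U$ by countably many charts. In each, apply (b) to all iterated derivatives of $\phi$ along a countable dense set of directions. By induction, a.s.\ $\phi(\gamma)=0$ implies that the whole Taylor series of $\phi$ at $\gamma$ vanishes. The latter would force $\phi\equiv0$.
\end{proof}

\subsection{Steering near the final time}

We shall need \eqref{ode} on jet spaces as well as on $T^*Q$, so we work in a general setting. A \emph{shooting problem} consists of a manifold $M$ with a right $K$-action, a vector field $V$ on $M$, a map $\iota:\R^n\to M$, and a map $f$ from an open subset of $M$ to $\R^n$, all smooth. It is \emph{analytic} if all these data are. We put
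\[
\dot z=(R^*_{g(t)}V)(z),\quad z(0)=\iota(p),\qquad x(t)=z(t)\cdot g(t),\qquad F(p,g):=f(x(1)).
\]
The maps $x(1)$ and $F$ are defined on open subsets of $\R^n\times\Gamma$. They are smooth, and analytic in the analytic case. This follows from the implicit function theorem applied to the integral equation for $z$ in finitely many charts, because composition with a smooth (analytic) map is smooth (analytic) on continuous paths.

Let $\cL$ be the smallest linear space containing the $(\xi_k)_M$ and stable under brackets with them and with $V$. In this subsection we write $\eta$ for $\eta_M$ inside brackets and subscripts.

If $x^h$ is the solution corresponding to $(p,g^h)$, the product rule shows that $z^h:=x^h\cdot g^{-1}$ solves
\begin{equation}\label{zh}
\dot z^h=\big(R^*_{g(t)}\big(V+\dot h^k(\xi_k)_M\big)\big)(z^h),\qquad z^h(0)=\iota(p).
\end{equation}

\begin{definition}\rm
A smooth map $\chi$ from an open set $U\subset\Gamma$ to $\R^r$ is \emph{steerable at $w\in\Omega_0$} if $\gamma(w)\in U$ and there is $\kappa\in\mathbb N$ with the following property. For every $j\ge1$ there are steps $h_1,\dots,h_r$ of a common level $l\le\kappa j$, vanishing on $[0,t_j]$, such that
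\begin{equation}\label{steer}
\big|\det\big(D_{h_1}\chi,\dots,D_{h_r}\chi\big)(\gamma(w))\big|\ge2^{-\kappa j}.
\end{equation}
For $r=0$ we only require $\gamma(w)\in U$.
\end{definition}

The next proof adapts the deterministic Norris lemma of Hairer and Pillai \cite{HP}. Since it is pathwise, it holds for all $p$ simultaneously.

\begin{lemma}\label{norris}
Let $w$ be regular, and suppose that the solution for $(p,\gamma(w))$ exists on $[0,1]$. Let $A:T_{x(1)}M\to\R^r$ be linear, with $A\,\cL(x(1))=\R^r$. Then every smooth $\chi$ with $\bd\chi(\gamma(w))=A\circ\partial_gx(1)$ is steerable at $w$.
\end{lemma}

\begin{proof}
We may assume $r\geq1$. For a unit vector $v\in\R^r$, let $\lambda(t)\in T^*_{z(t)}M$ be obtained by transporting $\lambda(1)=R_{\gamma(1)}^*A^*v$ with the linearized flow of the equation for $z$. For a vector field $Y$ put
\[
c^v_Y(t):=\big\langle\lambda(t),(R^*_{\gamma(t)}Y)(z(t))\big\rangle .
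\]
Then $c_Y^v(1)=v\cdot AY(x(1))$. Variation of constants in \eqref{zh} gives
\begin{equation}\label{duhamel}
v\cdot D_h\chi(\gamma)=\int_0^1c^v_{\xi_k}(t)\,\dot h^k(t)\,dt .
\end{equation}

\emph{Step 1: an expansion.} For $a\in K$ let $\Phi_Y(t,a)=\langle\lambda(t),(R_a^*Y)(z(t))\rangle$. Then
\[
\partial_t\Phi_Y(t,a)=\langle\lambda(t),[R^*_{\gamma(t)}V,R_a^*Y](z(t))\rangle,\qquad
\tfrac{d}{d\varepsilon}\big|_0\Phi_Y(t,a\exp\varepsilon\eta)=\Phi_{[\eta,Y]}(t,a).
\]
Pass from $(s,\gamma(s))$ to $(s,\gamma(t))$ and then to $(t,\gamma(t))$. With $\eta=\eta_{st}$, Taylor's formula and \eqref{holder} give, uniformly in $v,s,t$,
\begin{align}
c^v_Y(t)-c^v_Y(s)&=c^v_{[\eta,Y]}(s)+\tfrac12c^v_{[\eta,[\eta,Y]]}(s)+(t-s)\,c^v_{[V,Y]}(s)+O(|t-s|^{6/5})\label{exp2}\\
&=w^k_{st}\,c^v_{[\xi_k,Y]}(s)+O(|t-s|^{4/5}).\label{exp1}
\end{align}
In particular each $c^v_Y$ is $\frac25$-H\"older, uniformly in $v$.

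\emph{Step 2: a polynomial lower bound.} We claim that there is $\kappa_0$ such that
\begin{equation}\label{poly}
\max_k\sup_{[1-\tau,1]}|c^v_{\xi_k}|\ge\tau^{\kappa_0}\qquad\text{for all }|v|=1,\ 0<\tau\le\tfrac12 .
\end{equation}
Otherwise there are $\tau_i\le\frac12$ and unit vectors $v_i$ for which the left side is less than $\tau_i^{i^2}$. Put $\delta_i=\tau_i^i\to0$ and $I_i=[1-\delta_i,1]$, and write $\|Y\|_i=\sup_{I_i}|c_Y^{v_i}|$. Call $Y$ \emph{negligible} if $\|Y\|_i=O(\delta_i^b)$ for every $b$. The negligible fields form a linear space. It contains the $(\xi_k)_M$, since $\|\xi_k\|_i\le\delta_i^i$.

Let $Y$ be negligible, and take $\varepsilon=\delta_i^b$ with $b\ge2$ and $i$ large. Apply \eqref{rough} to \eqref{exp1} at each $s\in[1-\delta_i+\varepsilon,1]$, and use H\"older continuity for the remaining $s\in I_i$. This gives
\[
\|[\xi_k,Y]\|_i\le C\big(\varepsilon^{-3/5}\|Y\|_i+\varepsilon^{1/5}\big).
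\]
Since $b$ is arbitrary, $[\xi_k,Y]$ is negligible. By the Jacobi identity, the negligible fields are then stable under brackets with $\eta_M$ for every $\eta\in\fk$.

Now use \eqref{exp2} with $s,t\in I_i$ and $|t-s|=\varepsilon$. Expanding $\eta_{st}$ in a basis of $\fk$, we see that the left side and the first two terms on the right are $O(\delta_i^{b'})$ for every $b'$. Hence $\|[V,Y]\|_i=O(\varepsilon^{1/5})$, and $[V,Y]$ is negligible too.

So every $Y\in\cL$ is negligible, and $v_i\cdot AY(x(1))\to0$. A limit point of $(v_i)$ is then a unit vector orthogonal to $A\,\cL(x(1))=\R^r$. This contradiction proves \eqref{poly}.

\emph{Step 3: choice of the steps.} By \eqref{duhamel}, for a step $h$ the number $v\cdot D_h\chi$ is the average of some $c^v_{\xi_k}$ over a dyadic interval. Choose an integer $\kappa_1\ge1$ so large that, for all $j\ge1$, each $c^v_{\xi_k}$ oscillates by at most $2^{-\kappa_0j-1}$ on intervals of length $2^{-\kappa_1j}$. By \eqref{poly} with $\tau=2^{-j}$, for each unit $v$ there is a step $h$ of level $\kappa_1j$, vanishing on $[0,t_j]$, with $|v\cdot D_h\chi|\ge2^{-\kappa_0j-1}$. Choose $h_1,\dots,h_r$ successively, each time taking $v$ orthogonal to the vectors $D_{h_i}\chi$ already obtained. The determinant in \eqref{steer} then has modulus at least $2^{-r(\kappa_0j+1)}$.
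\end{proof}

In the analytic case the noise can move the endpoint in no other directions.

\begin{lemma}\label{nagano}
For an analytic shooting problem, the image of $\partial_gx(1)$ is contained in $\cL(x(1))$.
\end{lemma}

\begin{proof}
The Lie algebra generated by $V+\partial_t$ and the $(\xi_k)_M$ on $M\times\R$ is $\mathfrak a=\R(V+\partial_t)\oplus\cL$. By Nagano's theorem \cite{Na}, a Lie algebra of analytic vector fields has a unique maximal integral manifold, or leaf, through every point. Since $K$ is connected and $\eta_M\in\mathfrak a$ for $\eta\in\fk$, the group $K$ preserves each leaf. Thus the fields $R_a^*V+\partial_t$, $a\in K$, are tangent to the leaves.

The equation for $(z(t),t)$ can therefore be solved locally within the leaves. By uniqueness, its solution stays in the leaf through $(\iota(p),0)$, and $g\mapsto(x(1),1)$ is a smooth map into that leaf. Its derivative takes values in $\mathfrak a(x(1),1)\cap\ker dt=\cL(x(1))$.
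\end{proof}

\section{Enlargement of the filtration}\label{sec-enl}

\begin{theorem}{\rm[Enlargement criterion]}\label{enlarge}
Let $X:\Omega\to\R^n$ be Borel. Suppose there are countably many smooth maps $\chi_i:U_i\to\R^{r_i}$, with $U_i\subset\Gamma$ open, and Borel maps $\sigma_i:\R^{r_i}\to\R^n$, with the following property. For a.e.\ $w$ there is an $i$ such that $\chi_i$ is steerable at $w$ and $X(w)=\sigma_i(\chi_i(\gamma(w)))$. Then $X$ is tame.
\end{theorem}

Step 1 of the proof is a quantitative form of the slicing argument for absolute continuity \cite{BH}. Step 2 combines Jacod's method \cite{Ja} with the relation between likelihood and drift energy familiar from F\"ollmer \cite{Fo}.

\begin{proof}
For $i,\kappa\in\mathbb N$, let $\Omega_{i,\kappa}$ be the measurable set of $w\in\Omega_0$ such that:
\begin{itemize}
\item $\chi_i$ is steerable at $w$ with constant $\kappa$, $X(w)=\sigma_i(\chi_i(\gamma(w)))$, and $\|w\|_\infty\le\kappa$;
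\item the map $h\mapsto\chi_i(\gamma(w+h))$ is defined on the ball of radius $1/\kappa$ in $E$, and is bounded there by $\kappa$, together with its first two derivatives.
\end{itemize}
By \eqref{shift} and the smoothness of $h\mapsto g^h$, these sets cover almost all of $\Omega$.

\emph{Step 1: a density bound.} Fix $i$ and $\kappa$, and write $\chi=\chi_i$, $r=r_i$. The constants $b,c,C$ in this step depend only on $i$ and $\kappa$, and may change from line to line. Let $\PP_j$ be the law of $W|_{[0,t_j]}$ and $\nu_r$ the standard Gaussian measure on $\R^r$. We claim that
\begin{equation}\label{density}
\PP\big(\Omega_{i,\kappa}\cap\{(W|_{[0,t_j]},\chi(\gamma))\in\cdot\,\}\big)\le2^{bj}\,\PP_j\otimes\nu_r\qquad(j\ge1).
\end{equation}
This is trivial for $r=0$, so let $r\ge1$. At most $(\kappa j+1)(N2^{\kappa j})^r$ tuples $(h_1,\dots,h_r)$ can occur in \eqref{steer}. It therefore suffices to prove \eqref{density} for the part $\Omega'$ of $\Omega_{i,\kappa}$ on which one given tuple, of level $l\le\kappa j$, satisfies \eqref{steer}. We may assume that its steps are distinct.

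Write $w=w'+\sum_ds^dh_d$, where $s^d$ is the increment of $w$ over the interval, and in the component, that define $h_d$. The vector $s$ is Gaussian with covariance $2^{-l}\mathrm{Id}$ and is independent of $w'$. Moreover $w'=w$ on $[0,t_j]$. Fix $w'$ and put
\[
\Sigma=\Big\{s\ \Big|\ w'+\sum_ds^dh_d\in\Omega'\Big\}\subset[-2\kappa,2\kappa]^r,\qquad
\hat\chi(s)=\chi\Big(\gamma\Big(w'+\sum_ds^dh_d\Big)\Big).
\]
At $s\in\Sigma$ we have $|\det D\hat\chi|\ge2^{-\kappa j}$ and $\|D\hat\chi\|\le C$. So the least singular value of $D\hat\chi(s)$ is at least $c2^{-\kappa j}$. The bound on the second derivative then gives $\hat\chi(s')\ne\hat\chi(s)$ whenever $0<|s'-s|\le c2^{-\kappa j}$. Hence each point of $\R^r$ has at most $C2^{\kappa rj}$ preimages in $\Sigma$. By the area formula, for every Borel set $D\subset\R^r$,
\[
\mathrm{Leb}\big(\Sigma\cap\hat\chi^{-1}(D)\big)\le C2^{\kappa(r+1)j}\,\mathrm{Leb}\big(D\cap\{|\cdot|\le\kappa\}\big)\le C2^{\kappa(r+1)j}\nu_r(D).
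\]
The density of $s$ is at most $2^{\kappa rj/2}$. Integrating over $w'$ proves \eqref{density} on product sets, and hence on all Borel sets.

\emph{Step 2: the drift before time one.} Let $\nu$ be a convex combination, with positive weights, of the measures $(\sigma_i)_*\nu_{r_i}$. On $\Omega\times\R^n$, let $\mathbf P$ be the law of $(W,X)$ and let $\mathbf Q=\PP\otimes\nu$. Let $(\mathcal H_t)$ be the right continuous filtration generated by $W$ and the second coordinate. Using \eqref{density} at time $t_{j+1}$, we find constants $b=b(i,\kappa)$ with
\begin{equation}\label{density2}
\mathbf P\big((\Omega_{i,\kappa}\times\R^n)\cap D\big)\le2^{bj}\,\mathbf Q(D)\qquad(D\in\mathcal H_{t_j},\ j\ge1).
\end{equation}
In particular, $\mathbf P$ has a density $Z_t$ with respect to $\mathbf Q$ on $\mathcal H_t$ for every $t<1$.

Under $\mathbf Q$, the process $W$ is a Brownian motion independent of the second coordinate. So the martingale $Z$ has a representation $Z_t=Z_0+\int_0^t\zeta\cdot dW$. Under $\mathbf P$ it is strictly positive. Put $\vartheta=\zeta/Z$ and apply Girsanov's theorem on each $[0,t_j]$. Under $\mathbf P$, we find that $\cE(t)=\int_0^t|\vartheta|^2ds$ is finite for $t<1$, that $B=W-\int\vartheta\,dt$ is a Brownian motion on $[0,1)$, and that
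\begin{equation}\label{logZ}
\log Z_t=\log Z_0+\int_0^t\vartheta\cdot dB+\tfrac12\cE(t).
\end{equation}

\emph{Step 3: the drift at time one.} By \eqref{density2} and Markov's inequality under $\mathbf Q$,
\[
\mathbf P\big((\Omega_{i,\kappa}\times\R^n)\cap\{Z_{t_j}>2^{(b+1)j}\}\big)\le2^{-j}.
\]
The Borel--Cantelli lemma, applied for each $(i,\kappa)$, shows that $\mathbf P$-a.s.\ $\sup_jj^{-1}\log Z_{t_j}<\infty$. On $\{\cE(1)=\infty\}$, the strong law for continuous local martingales gives $\int_0^t\vartheta\cdot dB=o(\cE(t))$, so \eqref{logZ} yields $\cE(t_j)=O(j)$. On $\{\cE(1)<\infty\}$ this bound is trivial. By monotonicity we obtain the estimate in \eqref{tame}. Finally, by the Cauchy--Schwarz inequality,
\[
\int_0^1|\vartheta|\,dt\le\sum_{j\ge1}2^{-j/2}\cE(t_j)^{1/2}<\infty .
\]
Thus $B$, and the decomposition of $W$, extend by continuity to $t=1$. Pulling back by $w\mapsto(w,X(w))$ completes the proof.
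\end{proof}

\section{Proof of the pinned variational principle}\label{sec-proof}

We use the shooting problem with $M=T^*Q$ and $V=X_H$. The map $\iota$ is a linear isomorphism onto $T^*_{q_0}Q$, and $f$ is $\pi$ followed by a chart centred at $q_1$, chosen analytic under (A). Then $\cZ(g)=\{p\mid F(p,g)=0\}$.

For any shooting problem, call a zero of $F$ nondegenerate if $\partial_pF$ is invertible there. A \emph{branch} is a smooth map $\psi:U\to\R^n$, on a connected chart domain $U\subset\Gamma$, whose graph consists of nondegenerate zeros of $F$. By the implicit function theorem and the separability of $\R^n\times\Gamma$, \emph{the graphs of countably many branches cover all nondegenerate zeros}. Branches of analytic problems are analytic. Along a branch,
\begin{equation}\label{dpsi}
\bd\psi=A\circ\partial_gx(1),\qquad A:=-(\partial_pF)^{-1}\circ T_{x(1)}f .
\end{equation}

\subsection{Critical points and selections}

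\begin{proof}[Proof of Theorem \ref{main}(i)]
The first assertion follows from Proposition \ref{stationary} and the discussion of \eqref{sde}.

Let $X$ be a tame selection, so that $(\cG^X_t)$ is admissible. Covariations, and It\^o integrals of continuous adapted integrands, are limits in probability of Riemann sums. They are therefore unchanged by the enlargement, and $\gamma$ is a $(\cG^X_t)$-semimartingale solving the same equation as before. The solution $z$ of \eqref{ode} for $(X,\gamma)$ is of class $C^1$, and $z(t)$ is determined by $X$ and $\gamma|_{[0,t]}$. Hence $x=z\cdot\gamma$ is a semimartingale on $[0,1]$ and solves \eqref{sde}. It is pinned because $X\in\cZ(\gamma)$, and critical by Proposition \ref{stationary}.
\end{proof}

\subsection{The bracket condition}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
By (B), $Tf$ maps $\cL(x(1))$ onto $\R^n$ at every zero of $F$. Let $w$ be regular and $p\in\cZ(\gamma(w))$. By Lemma \ref{norris}, $F(p,\cdot)$ is steerable at $w$. In particular, $h\mapsto D_hF$ maps $E_l$ onto $\R^n$ for some $l$.

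Fix $l$ and write $w=w'+h$ with $h=w^{(l)}$. Then $h$ is independent of $w'$ and has a density on $E_l$. For fixed $w'\in\Omega_0$, consider the zeros of $(p,h)\mapsto F(p,\gamma(w'+h))$ at which the partial derivative in $h$ is onto. They form a manifold of dimension $\dim E_l$. The critical points of its projection to $E_l$ are exactly the points where $\partial_pF$ is singular. By Sard's theorem, almost no $h$ is the image of such a point.

The corresponding set of $w$ is the projection of a Borel set, hence measurable for the completion of $\PP$. By Fubini's theorem it is null. Taking the union over $l$, we conclude that a.s.\ every point of $\cZ(\gamma)$ is nondegenerate.

Thus a selection $X$ a.s.\ equals $\psi(\gamma)$ for one of countably many branches $\psi$. By \eqref{dpsi} and Lemma \ref{norris}, $\psi$ is steerable at every regular $w$ with $\gamma(w)\in U$. Theorem \ref{enlarge}, with $\sigma_i=\mathrm{id}$, shows that $X$ is tame.
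\end{proof}

\subsection{The analytic case}

\begin{lemma}\label{anbranch}
Let $\psi_i:U_i\to\R^n$ be countably many branches, each belonging to some analytic shooting problem. Suppose that $X$ is Borel and that a.s.\ $X=\psi_i(\gamma)$ for some $i$. Then $X$ is tame.
\end{lemma}

\begin{proof}
Fix one of the branches, $\psi:U\to\R^n$. Let $r$ be the maximal rank of $\bd\psi$, and $U'$ the open set on which it is attained. If $r=0$, then $U'=U$. Otherwise, some $r\times r$ minor of $\bd\psi$, formed with fixed directions in the chart, is an analytic function that is not identically zero. In either case, by Lemma \ref{null}(c), $\PP(\gamma\in U\setminus U')=0$.

Near any point of $U'$ there is a coordinate projection $\Pi:\R^n\to\R^r$ such that $\chi=\Pi\circ\psi$ is a submersion. There $\ker\bd\chi=\ker\bd\psi$. So, on a smaller neighbourhood, $\psi$ is constant on the fibres of $\chi$, and $\psi=\sigma\circ\chi$ with $\sigma$ smooth. Extend $\sigma$ by zero to all of $\R^r$. Countably many such neighbourhoods cover $U'$.

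By \eqref{dpsi}, the surjective map $\bd\chi$ equals $\Pi A\circ\partial_gx(1)$. Lemma \ref{nagano} then gives $\Pi A\,\cL(x(1))=\R^r$. By Lemma \ref{norris}, $\chi$ is steerable at every regular $w$ for which $\gamma(w)$ lies in its domain. Now apply Theorem \ref{enlarge}.
\end{proof}

Without (B), the zeros of $F$ may be degenerate. We make them nondegenerate by changing the equations, following the desingularization argument of Wilkie \cite{Wi}.

\begin{lemma}\label{desing}
Assume {\rm(A)}. There is a countable family of branches $\psi_i$ of analytic shooting problems with the following property. For every $g\in\Gamma$ and $p\in\cZ(g)$, the set $\cZ(g)$ contains a connected submanifold, possibly a point, that passes through $p$ and through some $\psi_i(g)$.
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the countable ring of functions of $(p,g)$ generated by the rational constants, the coordinates $p_1,\dots,p_n$, and the components of $F$ together with all their partial derivatives in $p$.

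Every $n$-tuple in $\mathcal R$ is the map $F$ of an analytic shooting problem. To see this, suppose it involves derivatives of order at most $d$. Take for $M$ the product of $\R^n$ with the manifold of $d$-jets at $0$ of maps $\R^n\to T^*Q$. Let $K$ and the local flow of $X_H$ act on jets by composition, and trivially on the first factor. As initial point take $p$ together with the jet of $\iota(p+\cdot)$. The solution at time one is then $p$ together with the jet of $x(1;p+\cdot,g)$, and the given tuple is an analytic function of it. For each tuple choose countably many branches covering its nondegenerate zeros. This defines the family $(\psi_i)$.

Now fix $g$ and $p\in\cZ(g)$, and let $\mathcal I\subset\mathcal R$ be the ideal of functions vanishing at $(p,g)$. Choose $\phi_1,\dots,\phi_r\in\mathcal I$ whose differentials in $p$ are independent at this point, with $r$ maximal. After reordering the coordinates, $\Delta=\det\partial(\phi_1,\dots,\phi_r)/\partial(p_1,\dots,p_r)$ is nonzero there. With $g$ fixed, the equations $\phi_1=\dots=\phi_r=0$ define near $p$ a connected analytic manifold $\Sigma$. We take it to be a graph over $(p_{r+1},\dots,p_n)$ on which $\Delta\ne0$. For $i>r$ put
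\[
\mathcal D_i\phi:=\det\frac{\partial(\phi_1,\dots,\phi_r,\phi)}{\partial(p_1,\dots,p_r,p_i)} .
\]
These derivations preserve $\mathcal R$, annihilate $\phi_1,\dots,\phi_r$, and satisfy $\mathcal D_ip_{i'}=\Delta\,\delta_{ii'}$ for $i'>r$. So they form a frame of $T\Sigma$. By the maximality of $r$, they also preserve $\mathcal I$. Hence, for $\phi\in\mathcal I$, all derivatives of $\phi|_\Sigma$ vanish at $p$, and $\phi|_\Sigma=0$ by analyticity. Applied to the components of $F$, this gives $\Sigma\subset\cZ(g)$.

Finally, choose a point of $\Sigma$ whose last $n-r$ coordinates $c_{r+1},\dots,c_n$ are rational. It is a nondegenerate zero of the tuple $(\phi_1,\dots,\phi_r,p_{r+1}-c_{r+1},\dots,p_n-c_n)$, so it equals some $\psi_i(g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
If $p$ is isolated in $\cZ(g)$, the submanifold in Lemma \ref{desing} is $\{p\}$, so $p=\psi_i(g)$ for some $i$. Apply Lemma \ref{anbranch}.
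\end{proof}

\subsection{Least action}

The following lemma is the classical direct method and multiplier rule. We include the proof because $g$ is only continuous.

\begin{lemma}\label{tonelli}
Assume {\rm(C)}. For every $g\in\Gamma$ a minimizer exists. Each minimizer equals $\mathsf u(x(\cdot\,;p,g))$ a.e., for some $p\in\cZ(g)$.
\end{lemma}

\begin{proof}
In \eqref{control} we have $y=q_0\cdot a$, where $a^{-1}\dot a=\Ad_gu$ and $a(0)=e$. By transitivity and connectedness, some smooth path $a$ satisfies $q_0\cdot a(1)=q_1\cdot g(1)^{-1}$. It gives a competitor of finite action.

By superlinearity, a minimizing sequence $u_i$ is uniformly integrable. The paths $a_i$ are then equicontinuous for a left invariant metric on $G$, and such a metric is complete. Along a subsequence, $u_i\to u$ weakly in $L^1$ and $a_i\to a$ uniformly. The equation for $a$ is linear in $u$ and passes to the limit. Since $\ell$ is continuous, bounded below and convex in $u$, its integral is lower semicontinuous under these convergences \cite{Io}. So $u$ is a minimizer.

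Let $u$ be any minimizer. Consider bounded perturbations $v$ that vanish outside $\{|u|\le R\}$ for some $R$. Along any finite dimensional space of these, $y$ depends smoothly on the parameters, uniformly in $t$. The growth condition and Gronwall's lemma give $1+|\ell(u,q')|\le C(1+|\ell(u,q^u)|)$ for $q'$ near $q^u$. So $\cA_g$ is $C^1$ in the parameters near zero, by dominated convergence. Transitivity and variation of constants show that $v\mapsto\delta y(1)$ is onto. By the Lagrange multiplier rule, there is $\lambda\in T^*_{y(1)}Q$ such that, for all these $v$,
\[
\int_0^1\big(\langle\partial_u\ell,v\rangle+\langle\bd_q\ell,\delta q\rangle\big)dt=\langle\lambda,\delta y(1)\rangle .
\]
Define $z(t)\in T^*_{y(t)}Q$ by $z(1)=\lambda$ and
\[
\dot z=\Big(R_{g(t)}^*\Big(u(t)_{T^*Q}+\frac{\partial\ell}{\partial q^i}(u(t),\cdot)\frac{\partial}{\partial p_i}\Big)\Big)(z).
\]
Along $y$ this is an affine equation with integrable coefficients, so $z$ exists on $[0,1]$. With $x=z\cdot g$, it gives $\frac d{dt}\langle z,\delta y\rangle=\langle\bd_q\ell,\delta q\rangle+\langle\J(x),v\rangle$. Hence $\int_0^1\langle\partial_u\ell-\J(x),v\rangle dt=0$ for all $v$, that is, $u=\mathsf u(x)$ a.e. By \eqref{ham}, $z$ solves \eqref{ode}, and $z(0)\in\cZ(g)$.
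\end{proof}

We also need the derivative of the action. Let $h\in E$, and let $p_\varepsilon\in\cZ(g^{\varepsilon h})$ depend smoothly on $\varepsilon$. Put $z_\varepsilon=x(\cdot\,;p_\varepsilon,g^{\varepsilon h})\cdot g^{-1}$. By \eqref{zh} and \eqref{ham},
\[
\mathsf s(p_\varepsilon,g^{\varepsilon h})=\int_0^1\Big(\Theta(\dot z_\varepsilon)-H(z_\varepsilon\cdot g)-\varepsilon\,\dot h^k\langle\J(z_\varepsilon),\Ad_g\xi_k\rangle\Big)dt .
\]
The curve $z_0$ solves Hamilton's equations for $H\circ R_{g(t)}$, and the endpoints $q_0$ and $q_1\cdot g(1)^{-1}$ of $\pi z_\varepsilon$ are fixed. By the classical Hamilton principle, the first two terms are stationary at $\varepsilon=0$. Therefore
\begin{equation}\label{ds}
\frac d{d\varepsilon}\Big|_0\mathsf s(p_\varepsilon,g^{\varepsilon h})=-\int_0^1\dot h^k\langle\J(z_0),\Ad_g\xi_k\rangle\,dt .
\end{equation}
Taking $h=0$ shows that $\mathsf s(\cdot,g)$ is constant on every connected submanifold contained in $\cZ(g)$.

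\begin{proof}[Proof of Theorem \ref{main}(iv)]
Under (B), let $(\psi_i)$ be a countable family of branches covering the nondegenerate zeros of $F$. Under (A), take the family of Lemma \ref{desing}. In both cases, a.s.\ some $\psi_i(\gamma)$ lies in $\cZ(\gamma)$ and yields a minimizer. Under (B), this follows from Lemma \ref{tonelli} and part (ii). Under (A), it follows from Lemmas \ref{tonelli} and \ref{desing} and the constancy of $\mathsf s$ just noted.

Among the indices with $\psi_i(\gamma)\in\cZ(\gamma)$, take the first that minimizes $\mathsf s(\psi_i(\gamma),\gamma)$, and put $X=\psi_i(\gamma)$. Put $X=0$ on the null set where there is no such index. Then $X$ is a selection and yields a minimizer. It is tame by part (ii) or by Lemma \ref{anbranch}, and part (i) gives the pinned critical point.
\end{proof}

The last part uses an idea from the theory of randomly forced Lagrangian systems: minimizers are distinguished by differentiating their actions with respect to the noise; see \cite{EKMS,KZ}.

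\begin{proof}[Proof of Theorem \ref{main}(v)]
By (ii), it suffices to compare two branches $\psi,\psi'$ of $F$. On their common domain put $\phi(g)=\mathsf s(\psi(g),g)-\mathsf s(\psi'(g),g)$. Let $x=z\cdot\gamma$ and $x'=z'\cdot\gamma$ be the corresponding solutions.

By Lemma \ref{null}(b) and \eqref{ds}, a.s.\ on $\{\phi(\gamma)=0\}$ the $C^1$ curve $\mu=(\J(z)-\J(z'))|_\fk$ annihilates each $\Ad_\gamma\xi_k$. By Lemma \ref{null}(a), $\mu=0$. Equivariance gives $\J(x(1))|_\fk=\J(x'(1))|_\fk$. Both points lie over $q_1$, so (B$^+$) yields $x(1)=x'(1)$. Uniqueness for \eqref{ode} then gives $\psi(\gamma)=\psi'(\gamma)$. The statement about minimizers follows from Lemma \ref{tonelli}.
\end{proof}

\section{Optimality}\label{sec-sharp}

\subsection{The logarithmic rate}

\begin{theorem}{\rm[Lower bound for the drift]}\label{lower}
Suppose that $(\xi_k)_Q(q_1)\ne0$ for some $k$. In an admissible filtration, let $W=B+\int\vartheta\,dt$, where $B$ is a Brownian motion and $\cE(t)=\int_0^t|\vartheta|^2ds<\infty$ a.s.\ for $t<1$. If this filtration carries a pinned critical point, then a.s.
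\[
\liminf_{t\to1}\frac{\cE(t)}{\log\frac1{1-t}}\ge\frac18 .
\]
In particular, there is no pinned critical point in a filtration for which $W$ is a Brownian motion.
\end{theorem}

\begin{proof}
Choose $f\in C^\infty(Q)$ with $f(q_1)=0$ such that the vector $v\in\R^N$ with components $(\xi_k)_Q[f](q_1)$ is nonzero. By \eqref{coad}, $q=y\cdot\gamma$ with $y$ of class $C^1$. So \eqref{holder} gives $f(q(t))=-v\cdot(W_1-W_t)+O((1-t)^{4/5})$. Also $W_1-W_{t_{2j}}=O(2^{-4j/5})$. Hence, a.s., the events
\[
A_j=\big\{|f(q(t_j))+v\cdot(W_{t_{2j}}-W_{t_j})|\le2^{-3j/4}\big\}
\]
occur for all large $j$. Put
\[
L_j=\exp\Big(-\int_{t_j}^{t_{2j}}\vartheta\cdot dB-\frac12\int_{t_j}^{t_{2j}}|\vartheta|^2dt\Big).
\]
Let $\vartheta^R$ be $\vartheta1_{[t_j,t_{2j}]}$, switched off once its energy reaches $R$, and define $L_j^R$ accordingly. Under $L_j^R\,\PP$, the increment of $B+\int\vartheta^Rdt$ over $[t_j,t_{2j}]$ is independent of $\cG_{t_j}$ and Gaussian, with variance at least $2^{-j-1}$ in each direction. On $\{\cE(t_{2j})<R\}$ this increment is that of $W$, and $L^R_j=L_j$. Letting $R\to\infty$, we obtain
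\[
\mathbb E[L_j1_{A_j}]\le C\,2^{-3j/4}\,2^{j/2}=C\,2^{-j/4}.
\]
By Markov's inequality and the Borel--Cantelli lemma, a.s.\ $-\log L_j\ge\frac j8\log2$ for all large $j$.

On $\{\cE(1)<\infty\}$ we would have $\log L_j\to0$, so this event is null. Thus $\int_0^t\vartheta\cdot dB=o(\cE(t))$, and $(\frac12+o(1))\,\cE(t_{2j})\ge\frac j8\log2$. Since $\log\frac1{1-t_{2j}}=2j\log2$ and $\cE$ is nondecreasing, the result follows.
\end{proof}

\subsection{A smooth Lagrangian with no pinned critical point}

Hypothesis (C) alone does not suffice in Theorem \ref{main}(iv). The example is in the spirit of the counterexamples of Jeulin and Yor \cite{JY}. One coordinate acts as a clock and reads the other at infinitely many times, with rapidly decreasing weights.

\begin{theorem}{\rm[Failure for smooth Lagrangians]}\label{counter}
Let $G=Q=\R^2$ act by translations, with $N=1$, $\xi_1=(1,0)$, $q_0=(0,0)$ and $q_1=(0,1)$. There is a smooth Lagrangian satisfying {\rm(C)} for which no admissible filtration carries a pinned critical point, although a minimizer exists for every $g\in\Gamma$.
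\end{theorem}

\begin{proof}
Let $\beta\le2$ be a smooth probability density supported in $[0,1]$. Put $y_j=\frac12-\frac1j$, and define $\varphi$ by $\varphi(0)=0$ and
\[
\varphi'(y)=\sum_{j\ge4}e^{-j^2}\,e^j\beta\big(e^j(y-y_j)\big).
\]
The supports are disjoint, because $e^{-j}\le\frac12(y_{j+1}-y_j)$. The series converges uniformly with all its derivatives. So $\varphi$ is smooth and bounded, and $|\varphi'|\le\frac14$. Write $q=(a,y)$ and set
\[
\ell(u,q)=\tfrac12|u|^2-\varphi(y)\tanh a .
\]
This satisfies (C), so minimizers exist by Lemma \ref{tonelli}.

Suppose that an admissible filtration $(\cG_t)$ carries a pinned critical point. By Proposition \ref{stationary}, $a-W$ is of class $C^1$, the momentum $\dot y$ is adapted, and
\[
\ddot y=-\varphi'(y)\tanh a,\qquad y(0)=0,\quad y(1)=1 .
\]
Hence $\frac34\le\dot y\le\frac54$. For $j\ge5$, let $\sigma_j<\tau_j\le\frac23$ be the stopping times at which $y$ reaches $y_{j-1}+e^{-(j-1)}$ and $y_j$, respectively. On $[\sigma_j,\tau_j]$ the velocity $\dot y$ is constant. So $\tau_j$ is $\cG_{\sigma_j}$-measurable, and $\tau_j-\sigma_j\ge\frac25j^{-2}$.

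By Taylor's formula and $y(1)=1$,
\[
y(\sigma_j)+(1-\sigma_j)\dot y(\sigma_j)-1=\int_{\sigma_j}^1(1-t)\varphi'(y)\tanh a\,dt
=e^{-j^2}\Big(\frac{1-\tau_j}{\dot y(\sigma_j)}\tanh a(\tau_j)+O(e^{-2j/5})\Big).
\]
For the last equality, take $y$ as the variable of integration. The $j$th bump is crossed in time $O(e^{-j})$, the path $a$ is $\frac25$-H\"older, and the later bumps have total mass $O(e^{-j^2-2j})$. The left side is $\cG_{\sigma_j}$-measurable, and the path $a$ is bounded. Solving for $a(\tau_j)$, we obtain $\cG_{\sigma_j}$-measurable random variables $\zeta_j$ such that, a.s.,
\[
a(\tau_j)-a(\sigma_j)=\zeta_j+O(e^{-2j/5}).
\]

The continuous semimartingale $a$ has quadratic variation $t$. It is therefore the sum of a $(\cG_t)$-Brownian motion $B$ and a process of finite variation. Since the intervals $[\sigma_j,\tau_j]$ are disjoint, it follows that
\begin{equation}\label{summable}
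\sum_j|B_{\tau_j}-B_{\sigma_j}-\zeta_j|<\infty\qquad\text{a.s.}
\end{equation}
Conditionally on $\cG_{\sigma_j}$, however, $B_{\tau_j}-B_{\sigma_j}$ is Gaussian with variance at least $\frac25j^{-2}$. So, for a small constant $c>0$, the event $A_j$ that the $j$th term of \eqref{summable} exceeds $c/j$ has conditional probability at least $\frac12$. Since $A_j\in\cG_{\sigma_{j+1}}$, the partial sums of $\sum_jj^{-1}\big(1_{A_j}-\PP(A_j\mid\cG_{\sigma_j})\big)$ form an $L^2$-bounded martingale, and converge a.s. Therefore $\sum_jj^{-1}1_{A_j}=\infty$ a.s., which contradicts \eqref{summable}.
\end{proof}

\end{document}
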